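# Morse relations for massive particles and photons in Lipschitz spacetimes, without nondegeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Morse relations for the light rays, and for the timelike geodesics of prescribed proper time, that join an event to an observer. The metric is only locally Lipschitz, and the geodesics may be degenerate and need not be isolated. For $C^{1,1}$ metrics the classical relations, written with the geometric index, follow for almost every event and observer. Neither regularity class can be lowered in the Hölder scale. Further examples show that the natural weakenings of the global assumption fail. One of them disproves the conjecture that strongly causal, null pseudoconvex spacetimes are causally simple.

## 1. Introduction

A signal emitted at an event $p$ can reach an observer $\gamma$ along several geodesics, as happens in gravitational lensing. By the relativistic Fermat principle [K, Pe], these geodesics are the stationary points of the arrival time. Morse theory should therefore relate their number to the topology of a space of curves.

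Uhlenbeck [U] obtained such relations for a class of globally hyperbolic spacetimes. Giannoni, Masiello and Piccione [GMP1, Theorems 1.3 and 1.5] proved them for both massive particles and photons, under four assumptions:

- the metric is smooth;
- the spacetime is strongly causal;
- the arrival time is pseudo-coercive, that is, curves with bounded arrival time stay in a compact set;
- no connecting geodesic has conjugate endpoints.

Light rays in regions with boundary were treated in [GMP2], and stationary spacetimes were studied by Finsler methods in [CJM]. See [CJ] for a recent survey.

These relations concern smooth metrics and nonconjugate endpoints. However, the metric of a star with a sharp surface is only $C^{1,1}$, and that of a thin shell or an impulsive wave is only Lipschitz. Nonconjugacy fails whenever the observer meets a caustic. For Lipschitz metrics, maximizing curves are known to solve the geodesic equation [LLS], but we know of no Morse theory for the remaining geodesics. Here we remove both restrictions. As in [GMP1], we work on manifolds without boundary.

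Let $M$ be a smooth manifold of dimension $m\ge2$, with a locally Lipschitz, time-oriented Lorentzian metric $g$. A *causal curve* is an absolutely continuous curve whose velocity is future causal or zero almost everywhere. We fix $p\in M$ and $\gamma:\mathbb R\to M$ such that

$$\begin{gathered}\gamma\text{ is injective, future timelike and of class }C^2,\\ p\notin\gamma(\mathbb R),\qquad \gamma(c_0)\notin J^+(p)\ \text{ for some }c_0.\end{gathered}\tag{1.1}$$

For $\epsilon\ge0$ we consider the space of [GMP1],

$$\mathcal L_\epsilon=\{z\in H^{1,2}([0,1],M):\ z\text{ causal},\ g(\dot z,\dot z)=-\epsilon^2\text{ a.e.},\ z(0)=p,\ z(1)\in\gamma(\mathbb R)\},$$

and the arrival time $\tau(z)=\gamma^{-1}(z(1))$. Homology and cohomology are singular, with coefficients in an arbitrary field $\mathbb K$. We write $\mathcal P_r(\mathcal L_\epsilon)=\sum_k\beta_kr^k$, where $\beta_k=\dim H_k(\mathcal L_\epsilon)$. All dimensions are taken in $\mathbb N\cup\{\infty\}$.

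Geodesics are understood in the sense of Filippov [F, LLS]. In a chart, set

$$\partial g(y)=\bigcap_{\delta>0}\ \bigcap_{|S|=0}\overline{\rm co}\,\{Dg(y'):y'\in B_\delta(y)\setminus S\}.$$

This set-valued map is locally bounded and has closed graph and convex values. Moreover $Dg(y)\in\partial g(y)$ almost everywhere.

**Definition 1.1.** A *geodesic* is a $C^{1,1}$ curve $z$ such that, in charts and for almost every $s$,

$$g(\ddot z,\cdot)=\tfrac12A[\,\cdot\,](\dot z,\dot z)-A[\dot z](\dot z,\cdot)\quad\text{for some }A\in\partial g(z(s)).\tag{1.2}$$

The square brackets contain the direction of differentiation. We denote by $\mathcal G_\epsilon$ the set of geodesics in $\mathcal L_\epsilon$, identifying light rays that differ by a reparameterization.

For $C^1$ metrics, (1.2) is the usual geodesic equation.

Massive particles are reduced to photons by adding a dimension, as in [CJM]. For $\epsilon>0$, let $N_\epsilon=M\times\mathbb R$ carry the metric $g+dw^2$, and put

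$$p_\epsilon=(p,0),\qquad\gamma_\epsilon=(\gamma,\epsilon),\qquad\hat z(s)=(z(s),\epsilon s).$$

For $\epsilon=0$, put $N_0=M$, $p_0=p$, $\gamma_0=\gamma$ and $\hat z=z$. Then $z\mapsto\hat z$ identifies $\mathcal G_\epsilon$ with the set of light rays from $p_\epsilon$ to $\gamma_\epsilon$. Our only global assumption is the following.

> $(E_\epsilon)$ No past inextendible achronal causal curve of $N_\epsilon$ with future endpoint on $\gamma_\epsilon$ is contained in $\overline{J^+(p_\epsilon)}$.

For smooth metrics, this is a condition on the light rays received by the observer. It follows from the hypotheses of [GMP1], and $(E_0)$ implies $(E_\epsilon)$ for every $\epsilon$ (Remark 2.2). It is equivalent to a bound on the lengths of causal curves (Lemma 2.1), and is thus close to the precompactness assumption of [GMP2].

Assume $(E_\epsilon)$. Let $\mathcal C$ be the set of images of causal curves from $p_\epsilon$ to $\gamma_\epsilon$, with the Hausdorff distance. We shall see that $\tau$ is a continuous function on $\mathcal C$ with compact sublevels. We regard $\mathcal G_\epsilon$ as a subset of $\mathcal C$, and write $U^{<c}=U\cap\{\tau<c\}$ and $U^{\le c}=U\cap\{\tau\le c\}$.

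**Definition 1.2.** For a compact set $Q\subset\mathcal C$ on which $\tau\equiv c$, set

$$\mathcal H^k(Q)=\varinjlim_U H^k(U,U^{<c}),\qquad P_Q(r)=\sum_k\dim\mathcal H^k(Q)\,r^k,$$

where $U$ runs over the open neighborhoods of $Q$. A *critical component* is a connected component of one of the sets $\mathcal G_\epsilon\cap\tau^{-1}(c)$.

The series $P_Q$ depends only on the metric near the curves of $Q$. Our main result is the following.

**Theorem 1.3.** *Let $g$ be locally Lipschitz, let $\epsilon\ge0$, and assume (1.1) and $(E_\epsilon)$. Then there is a formal series $S$, with coefficients in $\mathbb N\cup\{\infty\}$, such that*

$$\sum_ZP_Z(r)=\mathcal P_r(\mathcal L_\epsilon)+(1+r)S(r),\tag{1.3}$$

*where $Z$ runs over all critical components. Moreover:*

*(a) if $l$ classes of positive degree in $H^*(\mathcal L_\epsilon)$ have nonzero product, then $\mathcal G_\epsilon$ has at least $l+1$ elements;*

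*(b) if $\sum_k\beta_k=\infty$, then $\tau$ is unbounded on $\mathcal G_\epsilon$.*

Call a geodesic $z$ *regular* if $g$ is $C^{1,1}$ near $z$ and twice differentiable at $z(s)$ for almost every $s$. The Jacobi equation along $z$ then has bounded measurable coefficients. Let $\mu(z)$ be the number of points $z(s)$, $0<s<1$, conjugate to $z(0)$, counted with multiplicity. Let $\nu(z)\ge0$ be the multiplicity of $z(1)$.

**Theorem 1.4.** *Under the assumptions of Theorem 1.3, let $z\in\mathcal G_\epsilon$ be regular, with $\mu=\mu(z)$ and $\nu=\nu(z)$.*

*(a) If $\nu=0$, then $z$ is isolated in $\mathcal G_\epsilon$ and $P_z(r)=r^\mu$.*

*(b) If $z$ is isolated and $g$ is $C^2$ near $z$, then $P_z$ is $r^\mu$, or $r^{\mu+\nu}$, or a possibly zero polynomial containing only degrees strictly between $\mu$ and $\mu+\nu$.*

Theorems 1.3 and 1.4(a) contain Theorems 1.3 and 1.5 of [GMP1].

Part (b) counts images on caustics. Since $\nu\le n-2$, where $n=\dim N_\epsilon$, it gives for every $C^2$ metric

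$$\operatorname{card}\mathcal G_\epsilon\ \ge\ \frac{\operatorname{card}\{k:\beta_k\ne0\}}{\max\{1,n-3\}},\qquad\text{and}\qquad\operatorname{card}\mathcal G_\epsilon\ge\sum_k\beta_k\quad\text{if }n\le3.$$

In four dimensions there are therefore at least as many light rays as nonzero Betti numbers, with no condition on conjugate points.

**Theorem 1.5.** *Let $g$ be $C^{1,1}$, let $Y$ be a smooth future timelike vector field, and let $\epsilon\ge0$. The following holds for almost every $(p,q)\in M\times M$. If $\gamma$ parameterizes the orbit of $Y$ through $q$, and (1.1) and $(E_\epsilon)$ hold, then every $z\in\mathcal G_\epsilon$ is regular with $\nu(z)=0$, and*

$$\sum_{z\in\mathcal G_\epsilon}r^{\mu(z)}=\mathcal P_r(\mathcal L_\epsilon)+(1+r)S(r).\tag{1.4}$$

One might hope for rougher metrics or for a weaker global assumption. Recall that a spacetime is *causally pseudoconvex* if the causal geodesic segments with endpoints in any given compact set all lie in a compact set.

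**Theorem 1.6.** *Let $0<\alpha<1$. There are examples satisfying (1.1) with the following properties.*

*(i) The metric is $C^{0,\alpha}$ and $(E_\epsilon)$ holds. For small $\epsilon>0$, the space $\mathcal L_\epsilon$ is nonempty, but contains no $C^1$ curve that solves the geodesic equation where $g$ is smooth.*

*(ii) The metric is $C^{1,\alpha}$. For an open set of pairs $(p,q)$ as in Theorem 1.5, $(E_0)$ holds, $\mathcal L_0$ is contractible, and there are exactly two light rays. Thus (1.4) fails, however the index is defined.*

*(iii) The spacetime is four-dimensional, analytic and causal, and $\tau$ is pseudo-coercive on $\mathcal L_0\neq\emptyset$, but $\mathcal G_0=\emptyset$.*

*(iv) The spacetime is smooth, stably causal and causally pseudoconvex, of any dimension $m\ge3$. For small $\epsilon\ge0$ we have $\mathcal L_\epsilon\neq\emptyset$ but $\mathcal G_\epsilon=\emptyset$. Moreover $J^+(p)$ is not closed.*

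Part (iv) disproves the conjecture of [BILL] that strongly causal, null pseudoconvex spacetimes are causally simple. The earlier counterexample in [HMSSS] concerns pseudoconvexity for maximizing geodesics only.

The proof of Theorem 1.3 uses neither a Hilbert manifold of curves nor a shortening procedure. We deform causal curves by flows of the spacetime that preserve the causal cones, the causal symmetries of [GS]. A separation argument in the spirit of Sullivan [Su] shows that the only obstruction to lowering $\tau$ in this way is a conserved null stress-energy measure carried by the curve. Such a measure forces the curve to be a geodesic. For smooth metrics this last fact is the idea of the Geroch–Jang theorem [GJ, GW].

The counting follows Morse's functional topology, in the form given in [BMS]; compare [KP] for degenerate smooth functions. The local reduction in Section 5 follows [Mi, U].

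## 2. The space of causal curves

In this section we establish the compactness properties of $\mathcal C$ and compare it with $\mathcal L_\epsilon$. We fix $\epsilon$ and usually write $N,g,p,\gamma$ for the lifted objects.

Choose a complete smooth Riemannian metric on $M$, and add $dw^2$ if $\epsilon>0$. Norms, lengths and *segments* (short Riemannian geodesics) refer to this metric. A causal curve is *$\eta$-timelike* if $g(\dot z,\dot z)\le-\eta|\dot z|^2$ almost everywhere.

We use the following facts, valid for Lipschitz metrics [CG].

- The relation $\ll$ is open.
- Each of $x\ll y\le z$ and $x\le y\ll z$ implies $x\ll z$.
- Causal curves with converging final points and diverging lengths, parameterized backwards by arc length, subconverge to a past inextendible causal curve. This remains true if the curves are causal for metrics converging locally uniformly to $g$.

Put $D_b=J^+(p)\cap J^-(\gamma(b))$.

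**Lemma 2.1.** *$(E_\epsilon)$ holds if and only if, for each $b$, the causal curves from $p$ to $\gamma(b)$ have bounded length. In that case $D_b$ is compact, and the causal curves in $D_b$ have bounded length.*

**Proof.** Assume $(E_\epsilon)$. Let $c\ge c_0$ be the supremum of the values $b$ for which the bound holds, and suppose $c<\infty$. Take causal curves $z_i$ from $p$ to $\gamma(c+1/i)$ with diverging lengths, parameterized backwards. They subconverge to a past inextendible curve $\zeta\subset\overline{J^+(p)}$ ending at $\gamma(c)$.

By $(E_\epsilon)$, $\zeta$ is not achronal, so $\zeta(s)\ll\gamma(c)$ for some $s$. Hence $z_i(s)\ll\gamma(c-\delta)$ for some $\delta>0$ and all large $i$. The parts of $z_i$ between $p$ and $z_i(s)$ have diverging lengths. This contradicts the choice of $c$.

Conversely, assume the bounds. Then $D_b$ is compact by the Arzelà–Ascoli theorem. Each causal curve in $D_b$ extends to one from $p$ to $\gamma(b)$, so these curves have bounded length. A curve violating $(E_\epsilon)$ and ending at $\gamma(c)$ would have infinite length and would lie in $\overline{J^+(p)}\cap I^-(\gamma(c+1))\subset D_{c+1}$. This is impossible. $\square$

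**Remark 2.2.** A causal curve $(z,w)$ of $M\times\mathbb R$ projects to a causal curve $z$, and $|\dot w|\le C|\dot z|$ over compact subsets of $M$. Thus $(E_0)$ implies $(E_\epsilon)$.

Suppose now that $g$ is smooth and strongly causal, and that $\tau$ is pseudo-coercive on $\mathcal L_\epsilon$. Let $\zeta$ violate $(E_\epsilon)$ and end at $\gamma_\epsilon(c)$. Every point of $\zeta$ is a limit of points on timelike curves from $p_\epsilon$ to $\gamma_\epsilon(c+1)$. The projections of these curves have proper time greater than $\epsilon$.

Such a projection is uniformly approximated, up to parameterization, by elements of $\mathcal L_\epsilon$ with the same endpoints. Indeed, inscribe a fine geodesic polygon, and move the midpoint of each side towards a point null related to both of its ends, until the proper time equals $\epsilon$. So $\zeta$ projects to an inextendible causal curve in a compact set, which contradicts strong causality. Hence the hypotheses of [GMP1] imply $(E_\epsilon)$.

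From now until the end of Section 5 we assume $(E_\epsilon)$.

**Remark 2.3.** Suppose a Lipschitz vector field $X$ is differentiable at the point $y(\sigma)$ of an orbit for almost every $\sigma$. Then its flow is differentiable at $y(0)$, and the differential solves the linearized equation. Indeed, the difference $\delta$ with a nearby orbit satisfies $\dot\delta=DX(y)\delta+R$. Dominated convergence gives $\int|R|=o(|\delta(0)|)$, and Gronwall's lemma applies.

**Lemma 2.4.** *Let $X$ be a Lipschitz vector field on an open set $O$, with flow $\Phi_\sigma$, and let $\kappa>0$. Suppose that, at almost every point, $(L_Xg)(v,v)\le-\kappa|v|^2$ for all null $v$. Then $\Phi_\sigma$, $\sigma\ge0$, maps causal curves to causal curves, as long as they stay in $O$.*

*If the inequality holds for all causal $v$, then on compact sets and for small $\sigma$ the images are $\kappa'\sigma$-timelike, for some $\kappa'>0$.*

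**Proof.** The flow is locally bi-Lipschitz. By Fubini's theorem, almost every $y$ has the following property: for almost every $\sigma$, both $g$ and $X$ are differentiable at $\Phi_\sigma(y)$, and the inequality holds there.

For such $y$ and a future causal $v$, Remark 2.3 shows that $v_\sigma=D\Phi_\sigma(y)v$ exists and that

$$\tfrac d{d\sigma}\,g(v_\sigma,v_\sigma)=(L_Xg)(v_\sigma,v_\sigma)\quad\text{a.e.}$$

Since $L_Xg$ is locally bounded, the right side is negative whenever $v_\sigma$ is near the null cone. So $v_\sigma$ stays future causal. In the second case, integration gives $g(v_\sigma,v_\sigma)\le-\kappa'\sigma|v_\sigma|^2$.

Now let $z$ be any causal curve, and mollify $\Phi_\sigma$ in charts. The cones are convex and depend continuously on the point. Hence the velocity of the mollified image of $z$ is within $o(1)|\dot z|$ of the required cone at $\Phi_\sigma(z)$. The claim follows by passing to the weak limit. $\square$

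Fix $b$. Choose a $C^1$ future timelike field $Y$ on $M$ with $Y=\dot\gamma$ along $\gamma([c_0,b+1])$, and lift it to $N$ with zero $w$-component.

**Lemma 2.5.** *Near $D_b$ there is a smooth function $t$ such that $t(p)=0$ and $dt(v)\ge|v|$ for all future causal $v$. For large $\lambda$, the field $(e^{\lambda t}-1)Y$ satisfies the stronger assumption of Lemma 2.4 near $D_b$.*

**Proof.** Some smooth metric with strictly wider cones has no closed causal curve in a neighborhood of $D_b$. Otherwise such curves, run through infinitely often, would subconverge to an inextendible causal curve in $D_b$. A smooth metric with intermediate cones is therefore stably causal there. It has a smooth function with timelike gradient [BS], and we normalize this function to obtain $t$.

Let $X=(e^{\lambda t}-1)Y$. We have $t\ge0$ on $D_b$. Hence, near $D_b$ and for future causal $v$,

$$(L_Xg)(v,v)=(e^{\lambda t}-1)(L_Yg)(v,v)+2\lambda e^{\lambda t}dt(v)\,g(Y,v)\le e^{\lambda t}(C-\lambda/C)|v|^2.\qquad\square$$

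We call the flow of this field the *push*. It fixes $p$, preserves $w$, and moves final points forward along $\gamma$ with positive speed.

Every $K\in\mathcal C^{\le b}$ has a unique parameterization $z_K$ on $[0,1]$ for which $t\circ z_K$ is linear. These parameterizations are uniformly Lipschitz and form a compact set in the uniform topology. The continuous bijection $z_K\mapsto K$ is therefore a homeomorphism. So $\mathcal C^{\le b}$ is compact and $\tau$ is continuous on it.

No closed timelike curve meets any of the sets $D_{b'}$. Hence $\mathcal C^{<b}=\{K:K\subset I^-(\gamma(b))\}$, which is open. It follows that $\tau$ is continuous on $\mathcal C$.

The set $\mathcal G_\epsilon$ is closed in $\mathcal C$. Indeed, (1.2) gives $|\ddot z|\le C|\dot z|^2$ on $D_b$. With the length bound, this makes the geodesics in $\mathcal C^{\le b}$ bounded in $C^{1,1}$. Equation (1.2) passes to $C^1$ limits, because $\partial g$ has closed graph and convex values.

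**Proposition 2.6.** *For $a<b$, the map $H_*(\mathcal C^{<a})\to H_*(\mathcal C^{<b})$ has finite total rank.*

**Proof.** A short push deforms the curves $z_K$, $K\in\mathcal C^{\le a}$, into uniformly Lipschitz $\eta$-timelike curves with $\tau<b$. The segment joining two close points of such a curve is timelike.

Divide $[0,1]$ into $l$ small intervals. On each of them, replace a growing initial part of the curve by the segment with the same ends, as in [Mi, §16]. This deforms the inclusion $\mathcal C^{\le a}\to\mathcal C^{<b}$ into a map that factors through a space of timelike polygons, an open subset of $N^{l-1}\times\mathbb R$. The image in that space is compact, so it lies in a finite polyhedron. $\square$

**Proposition 2.7.** *The map $j:\mathcal L_\epsilon\to\mathcal C$, which sends $z$ to the image of $\hat z$, is a weak homotopy equivalence. Moreover, every neighborhood of a point of $\mathcal C$ contains a smaller one that is contractible inside it.*

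**Proof.** It suffices to work on $\{\tau<b\}$ for each $b$, and we omit this restriction from the notation. Define $\mathcal A$ as $\mathcal L_\epsilon$, but with the constraint $g(\dot z,\dot z)\le-\epsilon^2$. Let $\mathcal C^\uparrow\subset\mathcal C$ consist of the curves on which $w$ is nondecreasing, with $\mathcal C^\uparrow=\mathcal C$ if $\epsilon=0$. Then $j$ factors as

$$\mathcal L_\epsilon\subset\mathcal A\xrightarrow{\ j\ }\mathcal C^\uparrow\subset\mathcal C .$$

*Step 1: $\mathcal L_\epsilon$ is a deformation retract of $\mathcal A$.* Let $\Psi_\sigma$ be the flow of $Y$ on $M$, and put $g_\sigma=\Psi_\sigma^*g$. Let $F(\sigma,v)$ be the larger root $a$ of

$$g_\sigma(v+aY,v+aY)=-\epsilon^2 .$$

The discriminant is a positive definite quadratic form in $(v\bmod Y,\epsilon)$, with coefficients Lipschitz in $\sigma$. Hence $F$ is continuous. Over compact sets it is Lipschitz in $v$, and Lipschitz in $\sigma$ with constant $C(1+|v|)$. The constraint of $\mathcal A$ reads $F(0,\dot z)\le0$, and that of $\mathcal L_\epsilon$ reads $F(0,\dot z)=0$.

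For $z\in\mathcal A$ and $\theta\in[0,1]$, solve

$$\dot\sigma=F(\sigma,\dot z)-(1-\theta)F(0,\dot z),\qquad\sigma(0)=0,$$

and put $z_\theta(s)=\Psi_{\sigma(s)}(z(s))$. By comparison, $\sigma\le0$. Since $\dot\sigma\ge F(\sigma,\dot z)$, the curve $z_\theta$ satisfies the constraint of $\mathcal A$, with equality when $\theta=1$.

The arc of the $Y$-orbit from $\hat z_\theta(s)$ to $\hat z(s)$ therefore lies in $D_b$. So $\sigma$ stays bounded and exists on $[0,1]$. The final point stays on $\gamma$, because it cannot reach $\gamma(c_0)$. Gronwall's lemma gives continuity of $(\theta,z)\mapsto z_\theta$ in $H^{1,2}$. Finally, $\sigma\equiv0$ if $\theta=0$ or $z\in\mathcal L_\epsilon$.

*Step 2: $\mathcal C^\uparrow$ is a deformation retract of $\mathcal C$.* For $\epsilon>0$, write $z_K=(z,w)$ and deform $w$ linearly into $w^*(s)=\min\{\epsilon,\max_{[0,s]}w\}$. The curves remain causal because $|\dot w^*|\le|\dot w|$.

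*Step 3: the middle map.* We use a standard Vietoris criterion (cf. [D]). Let $j$ be a map into a metric space, with dense image. Suppose that each neighborhood $U$ of each point contains a neighborhood $V$ such that the inclusions $V\subset U$ and $j^{-1}V\subset j^{-1}U$ are null-homotopic. Then $j$ is a weak equivalence. (A disk whose boundary is lifted can be lifted approximately, skeleton by skeleton, on a fine triangulation. The same induction shows that close maps are homotopic relative to the boundary.)

Let $K\in U\subset\mathcal C^\uparrow$. Push $K$ for a short time, obtaining a curve $\zeta_0$, parameterized by $t$ and ending at a point $q'$. Push each curve of a small neighborhood $V$ of $K$ until it also ends at $q'$. The resulting curves are $\eta$-timelike, and $\eta$ does not change when $V$ shrinks.

Round the corners of a fine polygon inscribed in $\zeta_0$. This gives an $\eta/2$-timelike $C^1$ curve $k$ with the same ends, as close to $\zeta_0$ as we wish, and with speed between two fixed positive constants. If $\epsilon>0$, a small perturbation makes $\dot w>0$ along $k$. Then $k$ lies in the image of $j$, which proves density.

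For a pushed curve $\zeta$, let $\zeta_\theta(s)$ be the point at fraction $\theta$ of the segment from $\zeta(s)$ to $k(t(\zeta(s)))$. Suppose these segments have length at most $\delta$. In charts, $\dot\zeta_\theta$ differs by $O(\delta)|\dot\zeta|$ from a convex combination of the two velocities. So $\zeta_\theta$ is causal when $\delta$ is small compared with $\eta$. The coordinate $w$ is interpolated linearly. This contracts $V$ inside $U$ to the image of $k$. Ignoring $w$, the same argument proves the last assertion of the proposition.

On $j^{-1}V$ these homotopies are continuous in $H^{1,2}$. If $\epsilon=0$, we finish by deforming the function $t\circ\zeta$ linearly into a linear function.

If $\epsilon>0$, then $w_\theta=w\circ\zeta_\theta$ has derivative bounded below by a positive constant. We reparameterize $\zeta_\theta$ by $w_\theta/\epsilon$, obtaining the lift of an element of $\mathcal A$. This operation is continuous in $H^{1,2}$, because it preserves uniform convergence and the new energy $\int\epsilon|\dot\zeta_\theta|^2/\dot w_\theta$ varies continuously. At $\theta=1$ the result does not depend on $\zeta$. $\square$

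## 3. The Fermat principle for Lipschitz metrics

In this section we show that only geodesics contribute to the Morse relations.

**Proposition 3.1.** *Let $K\in\mathcal C\setminus\mathcal G_\epsilon$. Near $K$ there is a Lipschitz vector field whose flow satisfies $\Phi_\sigma(K')\in\mathcal C$ and*

$$\tau(\Phi_\sigma(K'))=\tau(K')-\sigma$$

*for all $K'\in\mathcal C$ near $K$ and all small $\sigma\ge0$.*

**Proof.** Let $c=\tau(K)$ and $q=\gamma(c)$. There is a smooth chart $(t,x)$ on a neighborhood of $K$. To obtain it, approximate $K$ uniformly by a smooth curve parameterized by $t$, and use Riemannian normal coordinates about this curve in the level sets of $t$. Write $K$ as $z(t)=(t,x(t))$, $0\le t\le T$. The set

$$\mathcal B=\{(t,v,A):\ 0\le t\le T,\ v\text{ null at }z(t),\ dt(v)=1,\ A\in\partial g(z(t))\}$$

is compact.

*Step 1: separation.* Consider the Lipschitz fields $X(y)=F(y,g(y))$, where $F(y,G)$ is a $C^1$ function of a point and a matrix. Define a continuous function on $\mathcal B$ by

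$$\ell_F(t,v,A)=A[X](v,v)+2g\big(F_y\,v+F_G\,A[v],\,v\big).$$

Where $g$ is differentiable, this expression with $A=Dg$ equals $(L_Xg)(v,v)$.

Call $F$ *admissible* if $X(p)=0$ and $X\circ\gamma=-\dot\gamma$ near $c$. The admissible $F$ form a nonempty affine space. Suppose $\ell_F<0$ on $\mathcal B$ for one of them. Since $\partial g$ is locally bounded with closed graph, Lemma 2.4 applies to $X$ on a neighborhood of $K$, and the proposition follows.

Assume that there is no such $F$. We show that $K$ is then a light ray. By the Hahn–Banach theorem, the affine space of these $\ell_F$ can be separated from the open cone of negative functions. This gives a probability measure $\omega$ on $\mathcal B$ such that

$$\int\ell_F\,d\omega=0\quad\text{whenever }X(p)=0\text{ and }X\circ\gamma=0\text{ near }c.\tag{3.1}$$

*Step 2: there is no mass over the endpoints.* Let $\chi$ be a cutoff function equal to $1$ near $0$, and let $W$ be a smooth future timelike field. Take $X=t\,\chi(t/\delta)W$. As $\delta\to0$, the functions $\ell_F$ converge boundedly, to $2g(W,v)<0$ over $t=0$ and to zero elsewhere. Hence $\omega\{t=0\}=0$.

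Near $q$, write $\gamma$ as $x=x_\gamma(t)$, and take $X=\chi((T-t)/\delta)\,(0,x-x_\gamma(t))$. Since $|x(t)-x_\gamma(t)|\le C(T-t)$, the functions $\ell_F$ again converge boundedly. The limit is $-2g((1,\dot x_\gamma),v)>0$ over $t=T$, and zero elsewhere. Hence $\omega\{t=T\}=0$.

*Step 3: the momentum.* Disintegrate $\omega=\int\omega_t\,d\bar\omega(t)$, and set

$$P(t)=\int g(v,\cdot)\,d\omega_t,\qquad a(t)=\int A[\,\cdot\,](v,v)\,d\omega_t .$$

Both are bounded. Also $|P|$ is bounded away from zero, because $dt(v)=1$.

Apply (3.1) to fields that depend only on $t$ and have compact support in $]0,T[$. We get $(P\bar\omega)'=\frac12a\bar\omega$ in the sense of distributions. Thus $P\bar\omega=\xi\,dt$ for a function $\xi$ of bounded variation. Consequently $\bar\omega=\rho\,dt$, with $\rho$ comparable to $|\xi|$, and

$$\xi=\rho P,\qquad\dot\xi=\tfrac12\rho\,a.\tag{3.2}$$

In particular $|\dot\xi|\le C|\xi|$. Since $\bar\omega\ne0$, the function $\xi$ is Lipschitz and bounded away from zero. Hence $\rho$ lies between two positive constants.

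*Step 4: the velocity.* Let $f$ be a coordinate $x^k$ or a coefficient $g_{ij}$. Accordingly, write $d_Af(v)$ for $v^k$ or $A_{ij}[v]$. Let $f_h$ be smooth functions converging uniformly to $f\circ z$, with derivatives converging boundedly almost everywhere. Apply (3.1) to

$$X=\phi(t)\,(f-f_h(t))\,W,$$

where $\phi\in C_c^\infty(]0,T[)$ and $W$ is any smooth field. Since $\bar\omega$ is absolutely continuous, we obtain in the limit

$$\int\phi\,\big(d_Af(v)-(f\circ z)'\big)\,g(W,v)\,d\omega=0.\tag{3.3}$$

Take $f=x^k$ and $W=\partial_k$, and sum over $k$. This gives $\int\phi\,g(v-\dot z,v)\,d\omega=0$. Now $g(v,v)=0$, and $g(\dot z,v)\le0$ with equality only if $\dot z=v$. Therefore $v=\dot z(t)$ holds $\omega$-almost everywhere. In particular, $z$ is null.

Next take $f=g_{ij}$ and $W$ timelike. The mean $\bar A(t)=\int A\,d\omega_t$ belongs to $\partial g(z(t))$, and (3.3) gives

$$\bar A[\dot z]=\tfrac d{dt}\,g(z(t)).\tag{3.4}$$

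Reparameterize by $ds=dt/\rho$. The new velocity $z'=\rho\dot z=g^{-1}\xi$ is Lipschitz, and (3.2) becomes

$$\tfrac d{ds}\,g(z',\cdot)=\tfrac12\bar A[\,\cdot\,](z',z').$$

Together with (3.4), this is (1.2). Thus $K\in\mathcal G_\epsilon$, a contradiction. $\square$

**Corollary 3.2.** *If $K\in\mathcal C\setminus\mathcal G_\epsilon$, then $\mathcal H^*(\{K\})=0$.*

**Proof.** Let $c=\tau(K)$ and let $U$ be a neighborhood of $K$. Choose $\sigma>0$ and a neighborhood $V\subset\mathcal C^{<c+\sigma}$ of $K$ that stays in $U$ under the flow up to time $\sigma$. The inclusion $(V,V^{<c})\to(U,U^{<c})$ is then homotopic, as a map of pairs, to a map into $U^{<c}$. So it induces zero in cohomology. $\square$

## 4. The Morse relations

In this section we prove Theorem 1.3. We first localize the contribution of a level of $\tau$ at the critical components.

**Lemma 4.1.** *Let $G=\mathcal G_\epsilon\cap\tau^{-1}(c)$. The restriction $\mathcal H^k(\tau^{-1}(c))\to\mathcal H^k(G)$ is an isomorphism. Moreover $\dim\mathcal H^k(G)=\sum_Z\dim\mathcal H^k(Z)$, where $Z$ runs over the components of $G$.*

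**Proof.** For compact sets $Q_1,Q_2\subset\tau^{-1}(c)$, the direct limit of the relative Mayer–Vietoris sequences gives an exact sequence

$$\cdots\to\mathcal H^{k-1}(Q_1\cap Q_2)\to\mathcal H^k(Q_1\cup Q_2)\to\mathcal H^k(Q_1)\oplus\mathcal H^k(Q_2)\to\mathcal H^k(Q_1\cap Q_2)\to\cdots$$

By definition, $\mathcal H^k$ also takes decreasing intersections of compact sets to direct limits.

We claim that $\mathcal H^k(Q)=0$ for every compact $Q\subset\tau^{-1}(c)\setminus G$. This is trivial for $k<0$. If it holds in degree $k-1$, the sequence shows that a class of degree $k$ vanishing on two such sets vanishes on their union. By Corollary 3.2, every class in $\mathcal H^k(Q)$ vanishes on a compact neighborhood in $Q$ of each point. The claim follows by compactness and induction.

Now split $\tau^{-1}(c)$ into the sets where the distance from $G$ is at most $\delta$ and at least $\delta$. Applying the sequence and letting $\delta\to0$ proves the first assertion.

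Each component of the compact metric space $G$ is the intersection of its open and closed neighborhoods. Also, $\mathcal H^k$ is additive over finite partitions into open and closed sets. It follows that $\mathcal H^k(G)$ maps onto $\mathcal H^k(Z_1)\oplus\dots\oplus\mathcal H^k(Z_l)$ for any distinct components $Z_i$. It also follows that a class vanishing on every component vanishes on every piece of some finite partition, and so is zero. These two facts give the second assertion. $\square$

We use the following theorem [CCS, §3.2]. Let $(V_b)_{b\in\mathbb R}$ be a direct system of vector spaces. Suppose that $V_a\to V_b$ has finite rank for $a<b$, and that each $V_b$ is the union of the images of the $V_a$, $a<b$. Then the system is a direct sum of interval systems. An interval system equals $\mathbb K$ on an interval, with identity maps, and is zero elsewhere.

**Proof of Theorem 1.3.** By Proposition 2.6, the quoted theorem applies to $V_b=H_k(\mathcal C^{<b})$. We have $V_b=\varinjlim_{a<b}V_a$, and $V_b=0$ for $b\le c_0$. Hence the intervals have the form $]a,d]$ or $]a,\infty[$, with $a$ finite. In the second case we put $d=\infty$. By Proposition 2.7, the number of unbounded intervals is $\beta_k$. Let $s_k$ be the number of bounded ones.

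Consider the restriction maps

$$R^k_c:\ \varinjlim_{b\downarrow c}H^k(\mathcal C^{<b})\longrightarrow H^k(\mathcal C^{<c}).$$

Only finitely many intervals contain two given distinct points. Therefore $R_c^k$ is the natural map

$$\bigoplus_{a\le c<d}\mathbb K\longrightarrow\prod_{a<c\le d}\mathbb K ,$$

where both sides are indexed by intervals. The dimension of its kernel is the number of intervals with $a=c$. The dimension of its cokernel is at least the number of intervals with $d=c$, with equality if $s_k<\infty$. In all cases,

$$\sum_c\dim\ker R^k_c=\beta_k+s_k,\qquad\sum_c\dim\operatorname{coker}R^k_c=s_k .$$

Since the sublevels of $\tau$ are compact, excision gives

$$\mathcal H^k(\tau^{-1}(c))=\varinjlim_{b\downarrow c}H^k(\mathcal C^{<b},\mathcal C^{<c}).$$

By the exact sequence of the pair, this space has dimension $\dim\ker R^k_c+\dim\operatorname{coker}R^{k-1}_c$. Summing over $c$ and using Lemma 4.1, we obtain

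$$\sum_Z\dim\mathcal H^k(Z)=\beta_k+s_k+s_{k-1}.$$

This is (1.3), with $S=\sum_ks_kr^k$.

The argument also shows that the left end of every interval is the arrival time of a geodesic. By Proposition 2.6, only finitely many unbounded intervals, over all degrees, start below a given level. This proves (b).

For (a), we may assume that $\mathcal G_\epsilon$ is finite. Given $0\ne u\in H^*(\mathcal C)$, let $c=c(u)$ be the largest number such that $u$ vanishes on $\mathcal C^{<c}$. It exists because cycles have compact support. Lift $u$ to $\tilde u\in H^*(\mathcal C,\mathcal C^{<c})$. By the maximality of $c$, the image of $\tilde u$ in $\mathcal H^*(\tau^{-1}(c))$ is nonzero. So $c$ is the arrival time of a geodesic.

A class $u'$ of positive degree vanishes near each point, by Proposition 2.7. Lemma 4.1 then shows that $u'\cup\tilde u$ has zero image in $\mathcal H^*(\tau^{-1}(c))$. Hence $c(u'\cup u)>c(u)$ whenever $u'\cup u\neq0$. Starting from $u=1$, we find $l+1$ distinct arrival times. $\square$

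## 5. The index theorem

In this section we compute the contribution of a regular geodesic.

We use the convex neighborhoods of a $C^{1,1}$ metric [Mg]. In such a neighborhood, two points are joined by a unique geodesic, whose initial velocity is a Lipschitz function of the points. The first variation formula holds for its energy. This geodesic is causal whenever the two points are joined by a causal curve in the neighborhood.

**Proof of Theorem 1.4.** Replace $z$ by the light ray $\hat z$. This changes neither $\mu$ nor $\nu$, because the $w$-component of a Jacobi field is affine. Let $c=\tau(z)$. Choose a fine partition $0=s_0<\dots<s_l=1$ such that each arc $z([s_{i-1},s_i])$ lies in a convex neighborhood. Let $\Sigma_i$ be the level set of $t$ through $z(s_i)$.

*Step 1: reduction to finite dimensions.* Let $y=(y_1,\dots,y_{l-1},\tau)$ vary in $\Sigma_1\times\dots\times\Sigma_{l-1}\times\mathbb R$, near the point $y^0$ determined by $z$. Put $y_0=p$ and $y_l=\gamma(\tau)$. Let $z_y$ be the broken geodesic with $z_y(s_i)=y_i$, and set $e_i(y)=\frac12\int_{s_{i-1}}^{s_i}g(\dot z_y,\dot z_y)\,ds$. Then

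$$de_i=g(\dot z_y(s_i^-),dy_i)-g(\dot z_y(s_{i-1}^+),dy_{i-1}).\tag{5.1}$$

The curve $z_y$ is causal exactly when $y$ belongs to $B=\{e_1\le0,\dots,e_l\le0\}$.

A causal curve near $z$ meets each $\Sigma_i$ once, and so determines a point $y\in B$. Replacing growing initial parts of its arcs by geodesics deforms it into $z_y$. This deformation preserves $\tau$ and fixes the broken geodesics. Hence $\mathcal H^*(\{z\})$ can be computed in $B$ at $y^0$.

At $y^0$ we have $de_i=\lambda_i-\lambda_{i-1}$, where $\lambda_0=0$ and $\lambda_i=g(\dot z(s_i),dy_i)$. The forms $\lambda_1,\dots,\lambda_l$ are independent, and $\lambda_l=-\kappa\,d\tau$ with $\kappa>0$. So we can complete the $e_i$ to coordinates $(e,u)$ centered at $y^0$, and $\partial\tau/\partial e_i=-1/\kappa$ at $y^0$.

On $B$, shrinking $e$ linearly to $0$ therefore does not increase $\tau$. Put $B_0=\{e=0\}$ and $f=\tau|_{B_0}$. We obtain

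$$\mathcal H^*(\{z\})=\varinjlim_V H^*(V,V\cap\{f<c\}),\tag{5.2}$$

where $V$ runs over the neighborhoods of $y^0$ in $B_0$.

*Step 2: the critical points of $f$.* A point $y\in B_0$ near $y^0$ is critical if and only if $d\tau=-\sum_i a_i\,de_i$ with all $a_i>0$. By (5.1), this means, up to a common factor in the $a_i$, that each vector

$$a_i\dot z_y(s_i^-)-a_{i+1}\dot z_y(s_i^+)$$

is orthogonal to the spacelike hypersurface $\Sigma_i$. A difference of future null vectors is never timelike, so these vectors must vanish. Thus the critical points of $f$ correspond exactly to the light rays near $z$.

*Step 3: the Hessian.* By Remark 2.3, the geodesic flow is differentiable along $z$, and its differential is given by Jacobi fields. On each convex neighborhood, the map from initial data to pairs of endpoints is bi-Lipschitz. Its inverse is therefore differentiable at $(z(s_{i-1}),z(s_i))$. So each $de_i$ is differentiable at $y^0$.

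The function $\tau+\kappa^{-1}\sum_i e_i$ extends $f$ and is critical at $y^0$. Hence

$$df(u)=H(u,\cdot)+o(|u|),$$

where $H$ is the restriction of its Hessian to

$$T_{y^0}B_0=\bigoplus_{i=1}^{l-1}\big(T_{z(s_i)}\Sigma_i\cap\dot z(s_i)^\perp\big).$$

Differentiating (5.1) gives

$$\kappa H(\zeta,\zeta)=\int_0^1\big(g(D_s\zeta,D_s\zeta)-g(R(\zeta,\dot z)\dot z,\zeta)\big)\,ds,$$

where $\zeta$ is the broken Jacobi field with the given values at the $s_i$ and with $\zeta(0)=\zeta(1)=0$.

The field $\zeta$ is orthogonal to $\dot z$, and the integral depends only on its class in $\dot z^\perp/\mathbb R\dot z$. This bundle has rank $n-2$ and a positive definite metric, and $T_{y^0}B_0$ is the space of all its broken Jacobi fields vanishing at the ends. Passing to this quotient does not change conjugate points or multiplicities.

In a parallel frame we obtain the index form of a system $\ddot\zeta+R(s)\zeta=0$, with $R$ symmetric, bounded and measurable. The Morse index theorem [Mi, §15] applies to such systems with the same proof. So $H$ has index $\mu$ and nullity $\nu\le n-2$.

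*Step 4: conclusion.* Let $\nu=0$. Then $y^0$ is an isolated critical point. In suitable linear coordinates $u=(u_-,u_+)$, with $u_-\in\mathbb R^\mu$, we have $H=|u_+|^2-|u_-|^2$. For small $u\neq0$:

- $f<c$ if $|u_+|\le|u_-|/2$;
- $df(u)(0,u_+)>0$ if $|u_+|\ge|u_-|/2$;
- $f>c$ if $u_-=0$.

Let $V$ be a small product of balls. Shrinking $u_+$ to zero retracts $V\cap\{f<c\}$ onto a punctured ball of $\mathbb R^\mu$. By (5.2), $P_z=r^\mu$.

In case (b), $f$ is $C^2$, and $y^0$ is an isolated critical point by Step 2. By the usual gradient deformation, the groups (5.2) are then dual to the critical groups of $f$ at $y^0$. The shifting theorem [MW, Chapter 8] states that these are the critical groups of an isolated critical point of a function on $\mathbb R^\nu$, shifted by $\mu$. The latter are finite dimensional. They are $\mathbb K$ in degree $0$ for a minimum and $\mathbb K$ in degree $\nu$ for a maximum. Otherwise they vanish outside the degrees $1,\dots,\nu-1$. $\square$

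**Proof of Theorem 1.5.** Let $\Sigma\subset TM$ be the set of nonzero future vectors with $g(v,v)=-\epsilon^2$. It has dimension $2m-1$, and the projection $\pi:\Sigma\to M$ is a submersion. By Rademacher's theorem, $g$ is twice differentiable outside a null set. The geodesic flow on $\Sigma$ is locally bi-Lipschitz. By Fubini's theorem, almost every $v\in\Sigma$ therefore generates a regular geodesic.

Let $\Psi_\sigma$ be the flow of $Y$, and set

$$\Theta(v,\sigma)=\big(\pi(v),\Psi_\sigma(\exp v)\big).$$

This is a locally Lipschitz map between manifolds of dimension $2m$. It sends null sets to null sets. By the area formula, it also sends the set where its differential exists and is singular to a null set.

Suppose $v$ generates a regular geodesic $z$ carrying a Jacobi field $\zeta\neq0$ with $\zeta(0)=\zeta(1)=0$. The affine function $g(\zeta,\dot z)$ vanishes. So the vertical vector $D_s\zeta(0)$ is tangent to $\Sigma$, and by Remark 2.3 it lies in the kernel of $d\Theta$.

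Thus, for almost every $(p,q)$, all the geodesics in question are regular and have $\nu=0$. Theorems 1.3 and 1.4(a) give (1.4). $\square$

## 6. Sharpness of the assumptions

In this section we prove Theorem 1.6.

**Proof of (i).** The example rests on the bubbling phenomenon of [CG]. On $\mathbb R^2$ take

$$g=-2\,du\,dv+2f(u)\,dv^2,$$

where $f(u)=\min\{1,|u|^\alpha\}$ for $u\le0$ and $f(u)=0$ for $u\ge0$. Causal curves satisfy $\dot v\ge0$ and $\dot u\ge f\dot v$. Let $L=1/(1-\alpha)$. In the coordinates $(u,v)$, put $p=(-1,0)$ and $\gamma(s)=(2s,\,s+L+1)$. Since $u$ and $v$ are monotone on causal curves, (1.1) and $(E_\epsilon)$ hold.

The broken line from $p$ through $(0,\delta)$ to $\gamma(\delta)$ is timelike, and its proper time tends to $0$ with $\delta$. Continuing it along $\gamma$ shows that $\mathcal L_\epsilon\ne\emptyset$ for all $\epsilon>0$.

A curve $z\in\mathcal L_\epsilon$ ends with $v\ge L+\frac12$. As long as $u\le0$, it satisfies $v\le\int_{-1}^0du/f=L$. So it enters the region $u>0$.

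Suppose $z$ is $C^1$ and is a geodesic where $g$ is smooth. Then $E=-g(\dot z,\partial_v)=\dot u-2f\dot v$ is constant. It is positive, as one sees in the region $u>0$. Moreover

$$\dot u^2=E^2+2\epsilon^2f,\qquad\dot v=\frac{\epsilon^2}{\dot u+E}.$$

Since $u$ increases by more than $1$, we have $E^2+2\epsilon^2>1$. For $\epsilon\le\frac12$ this gives $\dot v<1$. Hence $v(1)<1<L$, a contradiction. $\square$

For (ii) and (iv) we use metrics

$$g=-2\,du\,dv+dx^2+2W(u,x)\,du^2\tag{6.1}$$

in coordinates $(u,x,v)$. A causal geodesic is either a line parallel to $\partial_v$, or can be parameterized by $u$. In the second case

$$x''=W_x,\qquad v'=\tfrac12x'^2+W+e,\tag{6.2}$$

where the constant $e\ge0$ vanishes exactly for light rays. If $W\ge-C$ with $C\geq0$, the Euclidean length of a causal curve is bounded by a multiple of the increase of $(C+1)u+v$.

**Proof of (ii).** Let $2\beta=1+\alpha$ and

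$$\varphi(u,x)=|x|^{1+\beta}+\chi(u)\psi(x).$$

Here $\chi$ is an even cutoff function with values in $[0,1]$, supported in $]-1,1[$ and equal to $1$ near $0$. The smooth function $\psi$ is supported in $]\frac12,2[$. It is chosen so that, for $x>0$, we have $\varphi_x(0,x)\ge0$ with equality only at $x=1$. Put

$$W(u,x)=\big(\varphi_u+\tfrac12\varphi_x^2\big)(-|u|,x).$$

This is $\frac12(1+\beta)^2|x|^{1+\alpha}$ plus a smooth function of compact support. So $g$ is $C^{1,\alpha}$, and $(E_0)$ holds by Lemma 2.1. The solutions of $x'=\varphi_x$ for $u\le0$, and of $x'=-\varphi_x$ for $u\ge0$, solve $x''=W_x$.

We claim that, for large $L$, the equation $x''=W_x$ has exactly two solutions with prescribed values $x_0,x_1\in\,]-1,1[$ at given times $u_0<-L$ and $u_1>L$.

By the maximum principle, a solution satisfies $|x|\le2$. For $|u|\ge1$, the quantity $x'^2-(1+\beta)^2|x|^{2\beta}$ is conserved. Since $\beta<1$, quadrature shows that a solution of this autonomous equation with $|x|\le2$ can avoid the state $x=x'=0$ only for a bounded time. So, for large $L$, the solution falls to rest at $0$ along the unique path of zero energy, before $u=-1$. It behaves symmetrically at the other end.

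In between, it satisfies $x'=\varphi_x$ for $u\le0$ and $x'=-\varphi_x$ for $u\ge0$. Hence $\varphi_x(0,x(0))=0$, that is, $x(0)\in\{0,1\}$. Each of these values gives exactly one solution, which proves the claim. The two actions $\int(\frac12x'^2+W)\,du$ are uniformly bounded and do not depend on $u_0$ or $u_1$.

Let $Y=\partial_u+\lambda(x)\partial_v$, where $\lambda$ is smooth and $\lambda\ge1+|W|$. Its orbits are the curves $\gamma(s)=(s,x_1,\lambda(x_1)(s-s_1))$. Take $p=(u_0,x_0,v_0)$ with $u_0<-L$, and take $|x_0|,|x_1|,|v_0|<1$ and $s_1$ large. These conditions are open.

The coordinate $v$ is uniformly bounded below on $J^+(p)$. So every causal curve from $p$ meets $\gamma$ at some $u>L$. By (6.2), each of the two actions determines exactly one arrival time. There are thus exactly two light rays.

Finally, use $y=(x,v-\lambda(x)u)\in\mathbb R^2$ as coordinates on the orbit space of $Y$. A curve is future null if and only if it solves an equation $\dot u=F(u,y,\dot y)$. Over compact sets of $y$, the function $F$ is Lipschitz in $u$ with constant $C|\dot y|$. So every $H^{1,2}$ path from $y(p)$ to $y(\gamma)$ has a unique lift in $\mathcal L_0$, depending continuously on the path. Hence $\mathcal L_0$ is contractible. Relation (1.4) at $r=1$ would read $2=1+2S(1)$, which is impossible. $\square$

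**Proof of (iii).** On the round sphere $S^3\subset\mathbb C^2$, let $\theta_1,\theta_2$ be the arguments of the coordinates $z_1,z_2$. Define $\rho\in[-\frac\pi4,\frac\pi4]$ by $\sin2\rho=|z_1|^2-|z_2|^2$. Put $V=\partial_{\theta_1}+\sqrt2\,\partial_{\theta_2}$ and $F=t^2+\sin^22\rho$. On $\mathbb R\times S^3$, take the analytic metric whose dual is

$$g^*(a\,dt+\xi,\,a\,dt+\xi)=|\xi|^2-2a\,\xi(V)-Fa^2 .$$

It is Lorentzian because $F+|V|^2>0$, and we orient it by the timelike field $\partial_t$.

The form $dt$ is causal, so $t$ is nondecreasing on causal curves. This gives pseudo-coercivity. A closed causal curve would be a closed orbit of $V$ on the torus $\{F=0\}$, and there is no such orbit. So the spacetime is causal.

Let $t_0$ be the value at $\rho=-\pi/4$ of the solution of the Lipschitz equation

$$dt/d\rho=\sqrt F,\qquad t(0)=0.$$

Take $p=(t_0,x_0)$ with $x_0\in\{z_1=0\}$, and $\gamma(s)=(s,x_1)$ with $x_1\in\{z_2=0\}$. The quarter circle from $x_0$ to $x_1$ has a null lift, given by $dt/d\rho=\sqrt{F+|V|^2}$. Hence $\mathcal L_0\ne\emptyset$.

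The Killing field $\partial_{\theta_1}$ vanishes at $p$, and $\partial_{\theta_2}$ vanishes on $\gamma$. So a light ray from $p$ to $\gamma$ has both angular momenta equal to zero. It is governed by the reduced Hamiltonian $\frac12(\xi_\rho^2-Fa^2)$, and it satisfies $dt/d\rho=\sqrt F$ until it first reaches $\rho=0$. At that moment $t=0$ and $\xi_\rho=0$. This is a rest point of the reduced system, which cannot be reached in finite parameter. Hence $\mathcal G_0=\emptyset$. $\square$

**Proof of (iv).** Use (6.1) on $M=\mathbb R^3\setminus\Pi$, where $\Pi=\{u=0,\ x\le0\}$, with

$$W=x^{-5/2}\chi(u/x^3)\quad(x>0),\qquad W=0\quad(x\le0).$$

Here $\chi\ge0$ is smooth and supported in $]-1,1[$, and $\int\chi=2$. The metric is smooth on $M$ and flat where $x^3<|u|$. Note that $\int W\,du=2\sqrt x$ for $x>0$. The function $T=u+v$ has timelike gradient, so $M$ is stably causal.

*Pseudoconvexity.* Suppose that causal geodesic segments $z_i$ have endpoints in a compact set $Q$ and leave every compact set. After normalizing and passing to a subsequence, their initial velocities converge to that of a future inextendible geodesic $z$. We may also assume that the values of $T$ at their final points converge to some $T_1$.

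Then $T<T_1$ along $z$, since otherwise the $z_i$ would stay near a compact part of $z$. So $z$ has finite Euclidean length and tends to a point $(0,x_*,v_*)\in\Pi$. In particular it can be parameterized by $u<0$, and the final points of the $z_i$ have $u\ge-o(1)$.

If $x_*=0$, the Cauchy–Schwarz inequality and (6.2) give $x^2\le2|u|(v_*-v)$ along $z$. Thus, whether or not $x_*=0$, the curve $z$ ends with a straight piece in the flat region. Fix a small $\delta>0$. Near $u=-\delta$, the geodesic $z_i$ follows a line $x=a_i+k_iu$, with $a_i\to x_*$ and $k_i$ bounded.

Suppose $a_i\le0$ along a subsequence. Then the line stays in the flat region and runs into $\Pi$. So the final points of the $z_i$ approach $\Pi$, which contradicts the compactness of $Q$.

Otherwise $a=a_i>0$ and $a\to0$. The line stays in the flat region up to $u=-2a^3$. Put $u=a^3\sigma$, $x=aX$ and $y=a^{1/2}x'$. Then (6.2) becomes

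$$\frac{dX}{d\sigma}=a^{3/2}y,\qquad\frac{dy}{d\sigma}=W_x(\sigma,X),$$

with $(X,y)\to(1,0)$ at $\sigma=-2$. Since $\int W_x(\sigma,1)\,d\sigma=1$, we get $(X,y)\to(1,1)$ at $\sigma=2$.

The extension of $z_i$ then follows a line of slope $(1+o(1))a^{-1/2}$. This line stays in the flat region until $x=a^{1/3}$, because along it

$$\frac{d}{dx}(u-x^3)\ge(1+o(1))a^{1/2}-3a^{2/3}>0 .$$

On this piece $v$ increases by at least $(\frac12+o(1))a^{-1/6}$, which tends to infinity. Since $v$ is bounded on $Q$, the segment $z_i$ ends before this piece does. So its final point satisfies $(u,x)\to(0,0)$, again a contradiction.

*Absence of geodesics.* Let $p=(-1,-1,0)$ and $q=(1,-1,1)$. A causal curve from $p$ to $q$ would cross $u=0$ at some $x=a>0$. Since $W\ge0$, it would increase $v$ by at least $(1+a)^2>1$. So $q\notin J^+(p)$.

On the other hand, consider the polygon in the $(u,x)$-plane with vertices $(-1,-1)$, $(-2a^3,a)$, $(2a^3,a)$ and $(1,-1)$. Its null lift from $p$ ends at a point that tends to $q$ as $a\to0$. Hence $q\in\overline{J^+(p)}\setminus J^+(p)$.

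By pseudoconvexity and the length bound, the points reached from $p$ by causal geodesics form a closed set. This set therefore misses a neighborhood of $q$. Let $\gamma$ be a timelike arc through $q$ in that neighborhood, parameterized on $\mathbb R$. Then (1.1) holds and $\mathcal G_\epsilon=\emptyset$ for every $\epsilon$. The points of $\gamma$ after $q$ belong to $I^+(p)$. So $\mathcal L_\epsilon\ne\emptyset$ for small $\epsilon\ge0$, by the construction in Remark 2.2.

Products with a Euclidean factor give examples in all dimensions $m\ge3$. $\square$
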